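\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\SBH}{S_{\rm BH}}
\newcommand{\Stot}{S_{\rm tot}}

\begin{document}

\title{Cosmological constant from the holographic equipartition law \\ with a R\'{e}nyi entanglement entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Padmanabhan's holographic equipartition law gives an extra driving term $f$ when a modified R\'{e}nyi entropy is assigned to the Hubble horizon. That term is only approximately constant, under a condition that excludes acceleration, and later thermodynamic arguments bound it only from above. In this study, the horizon is assumed to be a random part of a finite quantum system in a pure state, and its R\'{e}nyi entanglement entropy is used in the law. The driving term is then shown to be a cosmological constant term $\Lambda/3$ plus an integral of the tripartite information. Every state built from two- and three-party entanglement gives the $\Lambda$CDM equations exactly, for every R\'{e}nyi order. For every state whose mutual information is monogamous, as in holographic theories, the two-sided bound $\Omega_{f} \le \Lambda/(3H^{2}) \le 1/(2-\Omega_{f})$ holds at all times, where $\Omega_{f}=f/H^{2}$. Both sides are optimal, and a present value $\Omega_{f}=0.692$ gives $0.692 \le \Lambda/(3H_{0}^{2}) \le 0.765$. The modified R\'{e}nyi entropy is itself derived as the infinite-size limit of an explicit family of states.
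\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The late universe is well described by the $\Lambda$CDM (lambda cold dark matter) model, in which a cosmological constant $\Lambda$ drives the accelerated expansion \cite{SN,Planck}. The measured $\Lambda$ is of the order of $H_{0}^{2}$, the square of the present Hubble parameter, and lies far below estimates from quantum field theory \cite{Weinberg}. This gap has motivated $\Lambda(t)$CDM models \cite{Running} and scenarios based on the entropy of horizons \cite{BH,GH}; see Ref.\ \cite{Review} for a recent review.

In one such scenario, Padmanabhan's `holographic equipartition law', space expands because the surface and the bulk of the Hubble volume have different numbers of degrees of freedom \cite{Padma,Krishna}. Komatsu \cite{Koma1} combined this law with the modified R\'{e}nyi entropy of Bir\'{o} and Czinner \cite{Czinner}. He obtained an extra driving term that is nearly constant under a specific condition, and the same condition keeps the constant below $O(H_{0}^{2})$. The analysis was extended to a power-law corrected entropy \cite{Koma2}, to an arbitrary entropy \cite{Koma3}, and to equations based on the first law \cite{Koma4}, with an upper limit now supplied by the second law. Other R\'{e}nyi cosmologies have also been constructed and fitted to data \cite{Moradpour,Mazumdar}.

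Three difficulties remain in this approach. First, the entropy is postulated, and its physical origin was left open in Ref.\ \cite{Koma1} (see Ref.\ \cite{Critique} for criticism). The function of the area that would give an exact constant is known \cite{Koma2,Koma3}, but it too is an input. Second, these arguments give upper limits only, so that an arbitrarily small asymptotic $\Lambda$ is allowed. Third, the limits miss the observed universe when their coefficients are kept. The specific condition of Ref.\ \cite{Koma1} excludes acceleration, and the second-law limit of Ref.\ \cite{Koma3} requires $\Lambda/(3H_{0}^{2})<1/2$.

Several ideas from quantum information are relevant here. Banks and Fischler proposed that $\Lambda$ measures the dimension of a finite Hilbert space, of which an observer sees a growing factor \cite{Banks}; see also Refs.\ \cite{Bao,EntDE} for links between entanglement and cosmic expansion. Page showed that the entropy of a growing part of a random pure state first rises and then falls \cite{Page}. Holographic states obey the monogamy of mutual information \cite{HHM}, and their subsystem-averaged entropies have been studied in Refs.\ \cite{Czech,Fadel,Czech2}.

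In this paper, the R\'{e}nyi entanglement entropy of a random part of a finite pure system is applied to the holographic equipartition law. Under this assumption, all three difficulties can be treated. The main results are an exact formula for the driving term [Eq.\ (\ref{master})], a large class of states for which it is exactly constant [Eq.\ (\ref{exact})], a derivation of the modified R\'{e}nyi entropy [Eq.\ (\ref{completed})], and an optimal two-sided bound on $\Lambda$ [Eq.\ (\ref{main})]. (The size of the system is a free parameter, like the R\'{e}nyi parameter in Ref.\ \cite{Koma1}. The vacuum energy of quantum fields and density perturbations are not treated.)

The article proceeds as follows. Section \ref{Models} summarizes the $\Lambda(t)$CDM equations. Section \ref{Entropy} defines the entropies and states the assumptions. Section \ref{Law} reviews the holographic equipartition law and the earlier limits. The driving term is derived in Sec.\ \ref{Driving} and bounded in Sec.\ \ref{Bounds}. Conclusions are given in Sec.\ \ref{Conclusions}, and the background evolution is solved in Appendix \ref{Solutions}.

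\section{$\Lambda(t)$CDM models}
\label{Models}

We consider a flat Friedmann--Lema\^{i}tre--Robertson--Walker universe with scale factor $a$ and Hubble parameter $H=\dot{a}/a>0$. With a driving term $f(t)$, the Friedmann and acceleration equations of a $\Lambda(t)$CDM model are
\begin{align}
 H^{2} &= \frac{8\pi G}{3}\rho + f , \label{FRW1}\\
 \frac{\ddot{a}}{a} &= -\frac{4\pi G}{3}\left(\rho+\frac{3p}{c^{2}}\right) + f . \label{FRW2}
\end{align}
The fluid contains no dark energy: $p=w\rho c^{2}$, where $w$ is continuous in time and $0\le w\le 1/3$. We define
\begin{equation}
 \Omega_{f} \equiv \frac{f}{H^{2}} , \qquad \Omega_{m} \equiv 1-\Omega_{f} ,
\end{equation}
and denote present values by a subscript $0$. Equations (\ref{FRW1}) and (\ref{FRW2}) give
\begin{equation}
 \dot{H} = -4\pi G\left(\rho+\frac{p}{c^{2}}\right) = -\frac{3}{2}(1+w)(H^{2}-f) .
\label{Hdot}
\end{equation}
Since $\ddot{a}/a=\dot{H}+H^{2}$, acceleration requires $\Omega_{f}>1/3$.

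The holographic equipartition law supplies Eq.\ (\ref{FRW2}). Equation (\ref{FRW1}) is assumed in addition, as in Refs.\ \cite{Koma1,Koma2,Koma3}. This is the same as assuming the first equality in Eq.\ (\ref{Hdot}), which is the Clausius relation for the Bekenstein--Hawking entropy \cite{CaiKim}.

\section{Entropy on the horizon}
\label{Entropy}

All entropies are measured in units of the Boltzmann constant $k_{B}$. The entropies used previously are recalled in Sec.\ \ref{Old}, and the present one is defined in Sec.\ \ref{New}.

\subsection{Bekenstein--Hawking and modified R\'{e}nyi entropies}
\label{Old}

For the Hubble horizon, of radius $c/H$, the Bekenstein--Hawking entropy is
\begin{equation}
 \SBH = \frac{K}{H^{2}} , \qquad K \equiv \frac{\pi c^{2}}{L_{p}^{2}} ,
\label{SBH}
\end{equation}
where $L_{p}=\sqrt{\hbar G/c^{3}}$ is the Planck length. The modified R\'{e}nyi entropy \cite{Czinner}, with a parameter $\lambda>0$, is
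\begin{equation}
 S_{R} = \frac{1}{\lambda}\ln(1+\lambda \SBH) .
\label{SR}
\end{equation}

\subsection{R\'{e}nyi entanglement entropy}
\label{New}

Consider $n$ finite-dimensional quantum systems, called cells and labeled by $i$. If a set $A$ of cells has the density matrix $\varrho_{A}$, its R\'{e}nyi entropy of order $\alpha>0$ is
\begin{equation}
 S(A) = \frac{1}{1-\alpha}\ln {\rm Tr}\,\varrho_{A}^{\alpha} .
\end{equation}
The order $\alpha=1$ denotes the von Neumann entropy. For every order, $S$ is non-negative and additive over tensor products. In a pure state, a set and its complement have the same entropy, $S(A)=S(A^{c})$. For $\alpha=1$, subadditivity and strong subadditivity also hold \cite{SSA}.

The present model rests on two assumptions.

(i) The $n$ cells are in a pure state, and the sum of their individual entropies,
\begin{equation}
 \Stot \equiv \sum_{i=1}^{n} S(i) ,
\end{equation}
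is positive and independent of time. For example, if each cell is maximally mixed, $\Stot$ is the logarithm of the dimension of the whole Hilbert space. The state itself may vary smoothly in time.

(ii) At a given time, the horizon consists of a random set $A$, which contains each cell independently with probability $u(t)$. The area of the horizon counts these cells as if they were uncorrelated,
\begin{equation}
 \SBH = \Big\langle \sum_{i\in A} S(i) \Big\rangle = u \Stot ,
\label{area}
\end{equation}
whereas the entropy on the horizon is their joint entropy,
\begin{equation}
 S_{H}(u) = \langle S(A)\rangle = \sum_{A} u^{|A|}(1-u)^{n-|A|} S(A) .
\label{SH}
\end{equation}

These assumptions are not derived from quantum gravity. They do not, however, prescribe $S_{H}$ as a function of the area. That function is calculated from the state.

It is convenient to define the constant
\begin{equation}
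 \Lambda \equiv \frac{3K}{\Stot} .
\label{Lambda}
\end{equation}
This is the relation between $\Lambda$ and the de Sitter entropy \cite{GH,Banks}; its connection with the driving term remains to be shown. From Eqs.\ (\ref{SBH}) and (\ref{area}),
\begin{equation}
 u = \frac{\Lambda}{3H^{2}} .
\label{u}
\end{equation}
The range $0<u<1$ is preserved by the evolution (Appendix \ref{Solutions}). Replacing $A$ by $A^{c}$ in Eq.\ (\ref{SH}), we find
\begin{equation}
 S_{H}(u) = S_{H}(1-u) , \qquad S_{H}(0)=S_{H}(1)=0 .
\label{symmetry}
\end{equation}

\section{Holographic equipartition law}
\label{Law}

For the Hubble volume $V=\frac{4\pi}{3}(c/H)^{3}$, the law reads \cite{Padma,Koma1}
\begin{equation}
 \frac{dV}{dt} = c L_{p}^{2}\,(N_{\rm sur}-\epsilon N_{\rm bulk}) ,
\label{law}
\end{equation}
where
\begin{equation}
 N_{\rm sur}=4S_{H} , \qquad
 \epsilon N_{\rm bulk} = -\frac{2(\rho c^{2}+3p)V}{k_{B}T} .
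\end{equation}
Here $T=\hbar H/(2\pi k_{B})$, and the sign $\epsilon$ makes $N_{\rm bulk}$ non-negative. Using $dV/dt=-4\pi c^{3}\dot{H}/H^{4}$, Eq.\ (\ref{law}) becomes
\begin{equation}
 \dot{H} = -\frac{4\pi G}{3}\left(\rho+\frac{3p}{c^{2}}\right) - \frac{S_{H}H^{4}}{K} .
\end{equation}
Adding $H^{2}$ gives Eq.\ (\ref{FRW2}), with \cite{Koma1,Koma3}
\begin{equation}
 f = H^{2}\left(1-\frac{S_{H}}{\SBH}\right) = K\,\frac{\SBH-S_{H}}{\SBH^{2}} .
\label{f}
\end{equation}
In particular, $\Omega_{m}=S_{H}/\SBH$.

For $S_{H}=S_{R}$, the result of Ref.\ \cite{Koma1} is
\begin{equation}
 f = H^{2}\left(1-\frac{\ln(1+X)}{X}\right) , \qquad X\equiv\frac{\lambda K}{H^{2}} ,
\label{fR}
\end{equation}
which is approximated there by $\lambda K/2$ under the specific condition $X\le 1$. Because $\ln(1+X)/X$ decreases, this condition implies $\Omega_{f}\le 1-\ln 2<1/3$, and the universe cannot accelerate while it holds. Conversely, $\Omega_{f0}=0.692$ requires $X>6.5$, and then $f_{0}$ is less than $22\%$ of $\lambda K/2$.

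For an arbitrary entropy, Ref.\ \cite{Koma3} obtains $f<H^{2}$ from $S_{H}>0$. For a constant $f$, it also obtains
\begin{equation}
 f < \frac{H_{0}^{2}}{2}
\label{oldlimit}
\end{equation}
from the generalized second law, which in this case reduces to $\dot{S}_{H}>0$.

\section{Extra driving term from a R\'{e}nyi entanglement entropy}
\label{Driving}

In this section, Eq.\ (\ref{SH}) is substituted into Eq.\ (\ref{f}). The order $\alpha$ is arbitrary. Derivatives with respect to $u$ are taken at a fixed state, so that the formulas apply at each instant even if the state varies.

\subsection{General formula}

For disjoint sets $B$ and $C$ that do not contain the cell $i$, the mutual information and the tripartite information are
\begin{align}
 I(i\!:\!B) &= S(i)+S(B)-S(B\cup i) , \\
 I_{3}(i\!:\!B\!:\!C) &= I(i\!:\!B)+I(i\!:\!C)-I(i\!:\!B\cup C) .
\end{align}
To differentiate Eq.\ (\ref{SH}), we give each cell its own probability $u_{i}$. The average is affine in each $u_{i}$. Setting all $u_{i}=u$ after differentiating, we obtain the standard formula \cite{Russo}
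\begin{equation}
 \frac{dS_{H}}{du} = \sum_{i}\langle S(B\cup i)-S(B)\rangle_{u} = \Stot - J(u) ,
\label{dSH}
\end{equation}
where
\begin{equation}
 J(u) \equiv \sum_{i}\langle I(i\!:\!B)\rangle_{u} ,
\end{equation}
and $B$ contains each cell other than $i$ with probability $u$. Integration of Eq.\ (\ref{dSH}) gives $\SBH-S_{H}=\int_{0}^{u}J(v)dv$. Therefore, Eq.\ (\ref{f}) becomes
\begin{equation}
 f(u) = \frac{\Lambda}{3\Stot u^{2}}\int_{0}^{u}J(v)\,dv .
\label{fJ}
\end{equation}
Since $J$ is a polynomial with $J(0)=0$, $f$ is a polynomial in $u$.

Next, for $v+v'\le 1$, we place each cell other than $i$ independently in $B$ with probability $v$, in $C$ with probability $v'$, and in neither otherwise. The union $B\cup C$ then contains each such cell with probability $v+v'$. Accordingly, the averaged tripartite information is
\begin{align}
 \mathcal{I}(v,v') &\equiv \sum_{i}\langle I_{3}(i\!:\!B\!:\!C)\rangle \notag\\
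 &= J(v)+J(v')-J(v+v') .
\label{calI}
\end{align}
Differentiating Eq.\ (\ref{fJ}) and using Eq.\ (\ref{calI}), we have
\begin{align}
 \frac{df}{du} &= \frac{\Lambda}{3\Stot u^{3}}\left[uJ(u)-2\int_{0}^{u}J(v)\,dv\right] \notag\\
 &= -\frac{\Lambda}{3\Stot u^{3}}\int_{0}^{u}\mathcal{I}(v,u-v)\,dv .
\label{running}
\end{align}
Purity fixes the constant of integration, because $S_{H}(1)=0$ gives $f(1)=K/\Stot=\Lambda/3$. Consequently,
\begin{equation}
 f = \frac{\Lambda}{3}\left[1+\frac{1}{\Stot}\int_{u}^{1}\frac{dy}{y^{3}}\int_{0}^{y}\mathcal{I}(v,y-v)\,dv\right] .
\label{master}
\end{equation}
This formula is exact for every pure state. The driving term is a cosmological constant term plus a correction that depends only on the tripartite information.

\subsection{Exactly constant term}
\label{Constant}

If $\mathcal{I}$ vanishes, Eq.\ (\ref{master}) gives $f=\Lambda/3$. Conversely, if the polynomial $f(u)$ is constant on an interval, it is constant everywhere. Then $J$ is proportional to $u$ by Eq.\ (\ref{fJ}), and $\mathcal{I}=0$ by Eq.\ (\ref{calI}). Thus, for a given state, \textit{the driving term is constant if and only if the averaged tripartite information vanishes identically}.

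This criterion is met without any tuning by a large class of states. Let the state be a tensor product of pure states, each of which is shared by at most three cells. A cell may take part in any number of the factors. Consider one factor, whose three parts have entropies $s_{1}$, $s_{2}$, and $s_{3}$ (for a pair, the third part is trivial). The set $A$ contains only part $k$ with probability $u(1-u)^{2}$, and only the other two parts with probability $u^{2}(1-u)$. By purity, the entropy is $s_{k}$ in both cases. The entropy is zero if $A$ contains all three parts or none. Hence the factor contributes $u(1-u)(s_{1}+s_{2}+s_{3})$ to $S_{H}$.

Because the R\'{e}nyi entropy is additive, the sum over the factors is
\begin{equation}
 S_{H} = \Stot\,u(1-u) = \SBH\left(1-\frac{\SBH}{\Stot}\right) .
\label{parabola}
\end{equation}
(The parabolic profile of pairwise entanglement is well known; see, e.g., Ref.\ \cite{Czech}.) Substituting Eq.\ (\ref{parabola}) into Eq.\ (\ref{f}), we obtain
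\begin{equation}
 f = \frac{\Lambda}{3} = \frac{\pi c^{2}}{L_{p}^{2}\Stot} .
\label{exact}
\end{equation}
Equations (\ref{FRW1}) and (\ref{FRW2}) are now exactly the $\Lambda$CDM equations, in both the decelerating and the accelerating eras. This holds for every $n$, every order $\alpha$, and every choice of the factors.

\subsection{Modified R\'{e}nyi entropy as a limit}
\label{Limit}

We next allow entanglement among many cells. A Greenberger--Horne--Zeilinger block of $m\ge 2$ cells is a state $\sum_{b}\sqrt{\pi_{b}}\,|b\rangle^{\otimes m}$. Each nonempty proper subset of the block has the same entropy $h_{m}$, namely, the R\'{e}nyi entropy of the probabilities $\pi_{b}$. Any $h_{m}\ge0$ can be realized. For a product of disjoint blocks, one of each size $m=2,\dots,M$,
\begin{align}
 S_{H} &= \sum_{m=2}^{M}h_{m}\left[1-u^{m}-(1-u)^{m}\right] , \label{GHZ}\\
 \Stot &= \sum_{m=2}^{M}m h_{m} .
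\end{align}
We take the weights of Fisher's logarithmic series \cite{Fisher},
\begin{equation}
 h_{m} = \frac{\xi^{m}}{\lambda m} , \qquad 0<\xi<1 ,
\end{equation}
and let $M\to\infty$. A finite $M$ changes either sum by at most $\xi^{M+1}/[\lambda(1-\xi)]$. The total is given by $\lambda\Stot=\xi^{2}/(1-\xi)$, which takes every positive value. The bracket in Eq.\ (\ref{GHZ}) vanishes for $m=1$, so that the series can be summed as
\begin{align}
 \lambda S_{H} &= \ln\frac{(1-\xi u)(1-\xi+\xi u)}{1-\xi} \notag\\
 &= \ln\left[1+\frac{\xi^{2}}{1-\xi}\,u(1-u)\right] .
\end{align}
In terms of the area, this is
\begin{equation}
 S_{H} = \frac{1}{\lambda}\ln\left[1+\lambda\SBH\left(1-\frac{\SBH}{\Stot}\right)\right] .
\label{completed}
\end{equation}

For $\Stot\to\infty$ at fixed $\lambda$ and $\SBH$, Eq.\ (\ref{completed}) is the modified R\'{e}nyi entropy of Eq.\ (\ref{SR}). For $\lambda\to0$ at fixed $\Stot$, it is Eq.\ (\ref{parabola}). The model of Ref.\ \cite{Koma1} and the $\Lambda$CDM model are therefore two limits of one family of states. Note that $\lambda$ describes the entanglement pattern and need not be related to the order $\alpha$.

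The driving term of this family is
\begin{equation}
 f = H^{2}\left(1-\frac{\ln[1+X(1-u)]}{X}\right) .
\label{fcompleted}
\end{equation}
For a cell $i$ in a block of size $m$, $I_{3}=h_{m}$ if the other cells of the block meet $B$, $C$, and the complement of $B\cup C$. Otherwise $I_{3}=0$. Hence $\mathcal{I}\ge0$, and $f$ decreases with $u$ by Eq.\ (\ref{running}). It falls from $\Lambda/3+\lambda K/2$ at $u\to0$ to $\Lambda/3$ at $u=1$. The decay of Eq.\ (\ref{fR}) can thus be attributed to a positive tripartite information, and its vanishing final value to an infinite $\Stot$.

\section{Two-sided bound on the cosmological constant}
\label{Bounds}

In this section, the state is not specified. We set $\alpha=1$. (If all the reduced states have flat spectra, the entropies do not depend on $\alpha$, and the results hold for every order.)

\subsection{Monogamous states}

We call a state monogamous if
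\begin{equation}
 I_{3}(i\!:\!B\!:\!C)\le 0
\label{MMI}
\end{equation}
for all $i$, $B$, and $C$. Hayden, Headrick, and Maloney \cite{HHM} proved that $I_{3}\le0$ for any three disjoint regions whose entropies are given by the Ryu--Takayanagi formula \cite{RT}. This motivates Eq.\ (\ref{MMI}), which for a cosmological horizon is a further assumption.

Equation (\ref{MMI}) gives $\mathcal{I}\le0$, and so Eq.\ (\ref{master}) gives $f\le\Lambda/3$. By Eqs.\ (\ref{u}) and (\ref{f}), this is equivalent to
\begin{equation}
 \Omega_{f}\le u , \quad \textrm{or} \quad S_{H}\ge\Stot\,u(1-u) .
\label{lower}
\end{equation}
For holographic states, the second form also follows from stronger inequalities conjectured in Refs.\ \cite{Czech,Fadel} and established in Ref.\ \cite{Czech2}. The above derivation needs monogamy only.

In the other direction, purity and subadditivity give $S(A)=S(A^{c})\le\sum_{i\notin A}S(i)$. Averaging over $A$, we have
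\begin{equation}
 S_{H}\le\Stot(1-u) , \quad \textrm{or} \quad \Omega_{m}\le\frac{1-u}{u} .
\label{upper}
\end{equation}
The last inequality can be written as $u\le1/(2-\Omega_{f})$. Combining it with Eq.\ (\ref{lower}), we find that, \textit{for every monogamous state and at every time},
\begin{equation}
 \Omega_{f} \le \frac{\Lambda}{3H^{2}} \le \frac{1}{2-\Omega_{f}} .
\label{main}
\end{equation}
Subadditivity also ensures $\Omega_{f}\ge0$. Since $\Omega_{f}(2-\Omega_{f})=1-\Omega_{m}^{2}$, Eq.\ (\ref{main}) yields
\begin{equation}
 (1-\Omega_{m}^{2})\,\frac{\Lambda}{3} \le f \le \frac{\Lambda}{3} .
\label{nearly}
\end{equation}
That is, $f$ equals the constant $\Lambda/3$ up to a relative error $\Omega_{m}^{2}$. In contrast with Eq.\ (\ref{fR}), the approximation improves as the driving term becomes dominant. It is shown in Appendix \ref{Solutions} that both $f$ and $H^{2}$ converge to $\Lambda/3$, even for a time-dependent state.

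If the universe is accelerating now, then $1/3<\Omega_{f0}\le1$, and Eq.\ (\ref{main}) gives
\begin{equation}
 H_{0}^{2} < \Lambda \le 3H_{0}^{2} .
\end{equation}
The order of $\Lambda$ is thereby fixed from both sides. For a numerical illustration, we take $\Omega_{f0}=0.692$, the $\Lambda$CDM value \cite{Planck} used in Refs.\ \cite{Koma1,Koma3}. Then
\begin{equation}
 0.692 \le \frac{\Lambda}{3H_{0}^{2}} \le 0.765 .
\end{equation}
Equivalently, $\Stot$ lies between $1.30$ and $1.45$ times the present $\SBH$. A monogamous system cannot be much larger than the present horizon.

\subsection{Optimality}

Products of entangled pairs have $I_{3}=0$ and attain the lower limit in Eq.\ (\ref{main}). For the upper limit, we use a standard absolutely maximally entangled state \cite{AME}. Let $n$ be even, let $d\ge n$ be a prime, and take the state proportional to
\begin{equation}
 \sum_{P}|P(1),P(2),\dots,P(n)\rangle ,
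\end{equation}
where $P$ runs over the polynomials modulo $d$ of degree less than $n/2$. Any $n/2$ values can be prescribed freely, and they determine $P$. Hence any $n/2$ cells are maximally mixed, and
\begin{equation}
 S(A)=\min(|A|,n-|A|)\ln d .
\end{equation}
It follows that $I(i\!:\!B)$ is zero for $|B|<n/2$ and is $2\ln d$ otherwise. At most one of $B$ and $C$ can contain $n/2$ or more of the remaining $n-1$ cells, so that Eq.\ (\ref{MMI}) holds.

Let $s_{n}(u)$ denote $S_{H}/\Stot$ for this state. The standard deviation of $|A|/n$ is at most $1/(2\sqrt{n})$, and therefore
\begin{equation}
 s_{n}(u)\ge\min(u,1-u)-\frac{1}{2\sqrt{n}} .
\label{tent}
\end{equation}
We now add entangled pairs on further cells, carrying a fraction $1-\theta$ of $\Stot$. Monogamy is preserved, because $I_{3}$ is additive, and
\begin{equation}
 \frac{S_{H}}{\Stot}=\theta s_{n}(u)+(1-\theta)\,u(1-u) , \quad 0\le\theta\le1 .
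\label{mix}
\end{equation}

Choose any $0<\Omega_{f}<1$ and any $u$ with $\Omega_{f}\le u<1/(2-\Omega_{f})$. The required value of $S_{H}/\Stot$ is $u(1-\Omega_{f})$, which satisfies
\begin{equation}
 u(1-u)\le u(1-\Omega_{f})<\min(u,1-u) .
\end{equation}
By Eqs.\ (\ref{tent}) and (\ref{mix}), this value is reached for a large $n$ and a suitable $\theta$. Taking many copies of the state makes $\Stot$ macroscopic without changing $S_{H}/\Stot$. Thus every ratio in Eq.\ (\ref{main}) below the upper endpoint occurs, and neither side can be improved.

\subsection{Arbitrary pure states}

The upper limit in Eq.\ (\ref{main}) does not use monogamy. The lower limit does: in Eq.\ (\ref{fcompleted}), $\Lambda/H^{2}$ can be arbitrarily small at a fixed $\Omega_{f}$. Nevertheless, a lower limit can be found for any time-independent pure state when the rate of change of $f$ is known.

From Eq.\ (\ref{f}), the slope of the entropy is \cite{Koma3}
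\begin{equation}
 \sigma \equiv -\frac{dS_{H}}{d\SBH} = 2\Omega_{f}-1-\frac{\dot{f}}{2H\dot{H}} .
\label{sigma}
\end{equation}
Strong subadditivity states that $I(i\!:\!B)\le I(i\!:\!B\cup C)$. Therefore, $J$ is nondecreasing, and $S_{H}$ is concave by Eq.\ (\ref{dSH}). Suppose that $\sigma>0$. Concavity and Eq.\ (\ref{symmetry}) then imply $u>1/2$. Moreover, $S_{H}(1)=0$ cannot lie above the tangent at $u$, so that $\sigma(\Stot-\SBH)\le S_{H}$. Dividing by $\SBH$ and solving for $u$, we obtain
\begin{equation}
 \max\left(\frac{1}{2},\frac{\sigma}{\sigma+\Omega_{m}}\right)\le\frac{\Lambda}{3H^{2}}\le\frac{1}{2-\Omega_{f}} .
\label{general}
\end{equation}
For $\Omega_{f0}=0.692$ and $\dot{f}_{0}=0$, this gives $0.554\le\Lambda/(3H_{0}^{2})\le0.765$ without monogamy.

\subsection{Second law and a possible test}

Equation (\ref{sigma}) shows that $S_{H}$ must decrease whenever $f$ is constant and $\Omega_{f}>1/2$, whatever the microscopic model. If $S_{H}$ is a thermodynamic entropy, this is the conflict expressed by Eq.\ (\ref{oldlimit}). Here $S_{H}$ is the entanglement entropy of a growing part of a pure state, and it has to turn over, as in Page's argument \cite{Page}. For Eq.\ (\ref{parabola}), the turning point is precisely $f=H^{2}/2$. The thermodynamic entropy of the present model is $\SBH$. It obeys the Clausius relation and always increases, because $\dot{H}<0$.

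For a time-independent monogamous state, Eq.\ (\ref{running}) gives $\dot{f}\ge0$. For $p=0$, differentiation of Eq.\ (\ref{Hdot}) then gives the jerk parameter
\begin{equation}
 j\equiv 1+\frac{3\dot{H}}{H^{2}}+\frac{\ddot{H}}{H^{3}} = 1+\frac{3\dot{f}}{2H^{3}}\ge1 .
\end{equation}
Indications of a weakening dark energy have been reported \cite{DESI}. If $j<1$ is established, these states are excluded. States with positive tripartite information, such as those in Sec.\ \ref{Limit}, give $j\le1$. No fit to data is attempted here.

\section{Conclusions}
\label{Conclusions}

The R\'{e}nyi entanglement entropy of a random part of a finite pure system has been applied to the holographic equipartition law. The extra driving term is the sum of $\Lambda/3=K/\Stot$ and an integral of the averaged tripartite information. It is exactly constant when that information vanishes, as it does for all states built from two- and three-party entanglement. The specific condition of Ref.\ \cite{Koma1} is not needed, and the modified R\'{e}nyi entropy used there is recovered in an infinite-size limit.

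For monogamous states, the earlier upper limits are replaced by the optimal two-sided bound $\Omega_{f}\le\Lambda/(3H^{2})\le1/(2-\Omega_{f})$. The driving term differs from a constant by a fraction of at most $\Omega_{m}^{2}$, and the universe approaches de Sitter space.

These results depend on the holographic equipartition law and on assumptions (i) and (ii). They relate the asymptotic cosmological constant to the present expansion. They do not explain why $\Stot$ is of the order of $10^{122}$, or why the vacuum energy of quantum fields does not contribute.

\appendix

\section{Background evolution of the present model}
\label{Solutions}

\subsection{General solution}

Let $\tilde{a}=a/a_{0}$ and $N=\ln\tilde{a}$. Equations (\ref{Hdot}), (\ref{u}), and (\ref{f}) give
\begin{equation}
 \frac{du}{dN} = -\frac{2u\dot{H}}{H^{2}} = 3(1+w)\frac{S_{H}(u)}{\Stot} .
\label{flow}
\end{equation}
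The right-hand side is a polynomial in $u$ that vanishes at $u=0$ and $u=1$. It is positive in between, because all terms in Eq.\ (\ref{SH}) are non-negative and at least one $S(i)$ is positive. Hence a solution with $0<u_{0}<1$ increases and remains in this interval. In the future, $\Lambda/3<H^{2}\le H_{0}^{2}$, so that the solution exists for all later times and $a\to\infty$.

For a time-independent state, $u$ must converge to a zero of $S_{H}$, that is, to $1$. Thus $H^{2}$ and $f$ tend to $\Lambda/3$ for every such state and every order $\alpha$. For $p=0$, the solution is
\begin{equation}
 \tilde{a}^{3}=\exp\int_{u_{0}}^{u}\frac{\Stot\,dv}{S_{H}(v)} .
\label{solution}
\end{equation}
Let $a_{P}$ be the scale factor at $u=1/2$. By Eqs.\ (\ref{symmetry}) and (\ref{solution}), replacing $u$ by $1-u$ replaces $a$ by $a_{P}^{2}/a$. Accordingly, the expansion after $a_{P}$ is determined by the expansion before it:
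\begin{equation}
 \frac{1}{H^{2}(a)}+\frac{1}{H^{2}(a_{P}^{2}/a)}=\frac{3}{\Lambda} .
\end{equation}

\subsection{Late universe for monogamous states}

We now set $\alpha=1$ and let the state be monogamous at all times, with $\Omega_{f0}>0$. The state may be time dependent. From Eqs.\ (\ref{lower}) and (\ref{flow}),
\begin{equation}
 \frac{d}{dN}\ln\frac{u}{1-u}\ge3 .
\label{logit}
\end{equation}
We define $r\equiv(1-u_{0})/u_{0}$, which satisfies $r\le\Omega_{m0}/\Omega_{f0}$ by Eq.\ (\ref{lower}). Integrating Eq.\ (\ref{logit}) gives $(1-u)/u\le r\tilde{a}^{-3}$ for $\tilde{a}\ge1$. Using Eqs.\ (\ref{u}), (\ref{upper}), and (\ref{nearly}), we have
\begin{align}
 0&<\frac{3H^{2}}{\Lambda}-1\le\frac{\Omega_{m0}}{\Omega_{f0}}\,\tilde{a}^{-3} , \\
 0&\le1-\frac{3f}{\Lambda}\le\left(\frac{\Omega_{m0}}{\Omega_{f0}}\right)^{2}\tilde{a}^{-6} .
\end{align}
These rates are uniform over all monogamous states.

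Finally, information about the past can narrow the interval in Eq.\ (\ref{main}). Let the state also be time independent, with $p=0$ and $\Omega_{f0}>1/2$, so that $r<1$. Equation (\ref{Hdot}) implies $d[\tilde{a}^{3}(H^{2}-f)]=-\tilde{a}^{3}df$. The difference between the early and present comoving matter densities, in units of the present critical density, is therefore
\begin{equation}
 \delta\equiv\lim_{a\to0}\frac{\tilde{a}^{3}H^{2}}{H_{0}^{2}}-\Omega_{m0}
 =\frac{1}{H_{0}^{2}}\int_{0}^{1}\tilde{a}^{3}\frac{df}{d\tilde{a}}\,d\tilde{a} .
\end{equation}
Let an asterisk denote the past epoch at which $u=1-u_{0}$. Integrating Eq.\ (\ref{logit}) from that epoch to the present gives $\tilde{a}_{*}^{3}\ge r^{2}$. Because $f$ is nondecreasing,
\begin{equation}
 H_{0}^{2}\,\delta\ge r^{2}(f_{0}-f_{*}) .
\end{equation}
In addition, $u^{2}(1-3f/\Lambda)=S_{H}/\Stot-u(1-u)$ is invariant under $u\to1-u$. Hence $\Lambda/3-f_{0}=r^{2}(\Lambda/3-f_{*})$, or
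\begin{equation}
 (1-r^{2})\left(\frac{\Lambda}{3}-f_{0}\right)=r^{2}(f_{0}-f_{*}) .
\end{equation}
Combining the last two relations with $r\le\Omega_{m0}/\Omega_{f0}$, we obtain
\begin{equation}
 0\le\frac{\Lambda}{3H_{0}^{2}}-\Omega_{f0}\le\frac{\Omega_{f0}^{2}}{2\Omega_{f0}-1}\,\delta .
\end{equation}
For $\Omega_{f0}=0.692$, the coefficient of $\delta$ is less than $1.25$. If the early and present comoving matter densities nearly agree, the asymptotic $\Lambda$ is fixed with comparable accuracy.

\end{document}
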